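\documentclass{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Q{\mathbb Q}
\def\G{\mathbb G}
\def\K{\mathcal K}
\def\ba{\mathbf a}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Local equilibrium in a Yang-Baxter lattice]{Local equilibrium in the lattice generated by\\ the independence preserving Yang-Baxter map $H_I^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

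\begin{document}

\begin{abstract}
The quadrirational Yang-Baxter map $H_I^+$ preserves the independence of two generalized second kind beta ($\mathrm{GB}_{II}$) variables with matching parameters (Sasada and Uozumi), and of no other non-degenerate pair (Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski). Placing the map on every square of $\Z^2$ gives a deterministic lattice model, and these laws are its product equilibria.

We determine the local law of this model out of equilibrium. The inputs of a large square are independent $\mathrm{GB}_{II}$ variables whose parameters vary along the boundary, possibly with jumps, in the range $0<\lambda<a<b$. We prove that the averages of all bounded continuous local observables along macroscopic rows and columns converge, with exponentially small probability of error, to their values under explicit generalized Gibbs laws. The parameter of these laws solves the equation of generalized hydrodynamics. No noise is added and no ergodic hypothesis is made. The proof combines a sharp entropy inequality, in which the $\mathrm{GB}_{II}$ laws are equality cases, with an exchange argument for Hankel determinants.
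\end{abstract}

\maketitle

\section{Preliminaries}

Fix $\alpha,\beta>0$ with $\alpha\ne\beta$, and consider the involution of $(0,\infty)^2$ given by
\begin{equation}\label{Fab}
F^{(\alpha,\beta)}(x,y)=\left(\tfrac{y}{\alpha}\,\tfrac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\;\tfrac{x}{\beta}\,\tfrac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right).
\end{equation}
This is the Yang-Baxter map $H_I^+$ of \cite{PSTV}. Most of the known independence preserving maps of two real variables are its degenerations, see \cite{SU}. For $\gamma>0$ and $|\lambda|<\min\{a,b\}$, let $\mathrm{GB}_{II}(\lambda,a,b;\gamma)$ be the law on $(0,\infty)$ with density
\begin{equation}\label{dens}
\frac{1}{B(b+\lambda,a-\lambda)\,{}_2F_1(a+\lambda,b+\lambda;a+b;1-\gamma)}\,\frac{x^{b+\lambda-1}}{(1+\gamma x)^{a+\lambda}(1+x)^{b-\lambda}}.
\end{equation}
The direct part of the following result is due to Sasada and Uozumi \cite{SU}. The converse is due to Ko{\l}odziejek, Letac, Piccioni and Weso{\l}owski \cite{KLPW}; see \cite{Gyo} for a later approach through web geometry.

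\begin{theorem}[\cite{SU,KLPW}]\label{known}
Let $X,Y$ be independent, positive and non-Dirac, and let $(U,V)=F^{(\alpha,\beta)}(X,Y)$. Then $U$ and $V$ are independent if and only if $X\sim\mathrm{GB}_{II}(\lambda,a,b;\alpha)$ and $Y\sim\mathrm{GB}_{II}(-\lambda,a,b;\beta)$ for some $\lambda,a,b$. In that case $U\sim\mathrm{GB}_{II}(-\lambda,a,b;\alpha)$ and $V\sim\mathrm{GB}_{II}(\lambda,a,b;\beta)$.
\end{theorem}

Much of the interest in such theorems comes from lattice models \cite{CS1}. A \emph{configuration} on $\Z^2$, or on a rectangle, attaches a positive number to each edge so that
\[
(u,v)=F^{(\alpha,\beta)}(x,y)
\]
whenever $x,y,u,v$ are the values on the bottom, right, top and left edges of a unit square. The \emph{parameter} $\gamma$ of an edge is $\alpha$ if it is horizontal and $\beta$ if it is vertical. A vertex is even if the sum of its coordinates is even. By a \emph{path} we mean an up-right lattice path between even vertices, so that it splits into consecutive \emph{pairs} of edges. The values on a path can be prescribed freely, and they determine the configuration on the rectangle spanned by its ends.

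For $\ba=(\lambda,a,b)$, let $\mathrm{GB}_{\ba}$ be the law on a path under which the edges are independent, with laws alternately $\mathrm{GB}_{II}(\lambda,a,b;\gamma)$ and $\mathrm{GB}_{II}(-\lambda,a,b;\gamma)$. Theorem \ref{known} says that these are the product equilibria of the model. It also says that if the inputs do not match, independence is lost in the very first square. It does not say what replaces it.

The prediction of generalized hydrodynamics \cite{BCDF,CDY} is \emph{local equilibrium}: near each macroscopic point the configuration should follow a Gibbs law built from all the conserved quantities, with a parameter that solves a transport equation. Local equilibrium has been derived for systems which are free, or become free after a change of the space variable, such as harmonic chains \cite{DPST} and hard rods \cite{BDS}, and for Hamiltonian systems perturbed by noise \cite{OVY}. For integrable models with non-trivial scattering, hydrodynamic limits are known for the box-ball system \cite{CS2} and, very recently, for the Toda lattice \cite{AN2}; see also \cite{Agg,AN1} for the Toda lattice at equilibrium. A hydrodynamic limit identifies the densities of the conserved quantities. By itself it does not identify the law of even one variable, because many stationary laws share the same densities. We know of no earlier derivation of the local law out of equilibrium for a lattice of this kind, and our goal is to give one.

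We first describe the limit laws. To an edge with value $x$ and parameter $\gamma$ attach
\[
p=\frac x{1+x},\qquad q=\frac{\gamma x}{1+\gamma x},\qquad M(z)=\begin{pmatrix}pz&q\\(1-p)z&(1-q)z\end{pmatrix}.
\]
For a path of $n$ pairs put $\Psi(z)=z^{-n}M_1(z)\cdots M_{2n}(z)$. We will see that
\begin{equation}\label{spec}
\Psi_{11}(z)=\Psi_{11}(1)\prod_{i=1}^n\ell_z(t_i),\qquad\text{where }\ \ell_z(t)=1-t+zt,
\end{equation}
for some $0<t_1<\dots<t_n<1$. We call these numbers the \emph{spectrum} of the path. For a measure or a density $\nu$ on $[0,1]$ write
\[
\K\nu(t)=2\int_0^1\log|t-r|\,\nu(dr).
\]
Call a function $\theta$ on $(0,1)$ \emph{admissible} if
\begin{equation}\label{adm}
\theta(t)=t^{c_0-1}(1-t)^{c_1-1}e^{W(t)},\qquad c_0,c_1>0,\quad \var W<\infty,
\end{equation}
where $\var$ is the total variation. Put $V_\theta=\K\theta-W$. Let $\ba_\theta$ be the point of $\mathcal A=\{(\lambda,a,b):0<\lambda<a<b\}$ given by
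\begin{equation}\label{ccc}
b-a=c_0,\qquad 2\lambda=c_1,\qquad a-\lambda=c:=\int_0^1\theta(t)\,dt.
\end{equation}
On each path we then have the probability law
\begin{equation}\label{gibbs}
\frac1{\mathcal Z}\exp\Big(-\sum_iV_\theta(t_i)\Big)\,d\,\mathrm{GB}_{\ba_\theta}.
\end{equation}

\begin{proposition}\label{exist}
For every admissible $\theta$ there is exactly one law $\G_\theta$ on configurations on $\Z^2$ which is invariant under even translations and whose marginal on each path lies between $C^{-1}$ and $C$ times \eqref{gibbs}, with $C$ independent of the path.
\end{proposition}

We will show that the product equilibrium with parameter $\ba\in\mathcal A$ is $\G_{\vartheta_\ba}$, where
\begin{equation}\label{vartheta}
\vartheta_\ba(t)=\frac{t^{a+b-2\lambda-1}(1-t)^{2\lambda-1}}{B(b+\lambda,a-\lambda)B(b-\lambda,a+\lambda)\,\big|{}_2F_1(a-\lambda,b-\lambda;a+b;\tfrac1t\pm i0)\big|^2}.
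\end{equation}
We will also show that for $\gamma\in\{\alpha,\beta\}$ the linear problem
\begin{equation}\label{dress}
\chi=\K(\vartheta_\ba\chi)-2\log\ell_\gamma+\mathrm{const},\qquad\int_0^1\vartheta_\ba\chi\,dt=1,
\end{equation}
has a unique solution $\chi\in C[0,1]$, and that this solution is strictly positive.

Next we describe the inputs. Let $s\mapsto\ba(s)$ be a piecewise Lipschitz map, with finitely many pieces, from $[0,2]$ to a compact subset of $\mathcal A$. The bottom side of the square $[0,2N]^2$, followed by its right side, is a path of $2N$ pairs. Let these pairs be independent, the $j$th one with law $\mathrm{GB}_{\ba(j/N)}$. Denote by $\omega^N$ the resulting configuration on the square, and by $\omega^N_{\mathbf i}$ its translate which brings the vertex $\mathbf i$ to the origin. Write $\vartheta_s=\vartheta_{\ba(s)}$, and let $\chi_s$ solve \eqref{dress} for $\ba(s)$, with $\gamma=\alpha$ if $s\le1$ and $\gamma=\beta$ if $s>1$.

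\begin{theorem}\label{main}\
\begin{enumerate}
\item[(i)] For every $\xi\in[0,1]^2$ there is exactly one continuous function $s_\xi\colon[0,1]\to[0,2]$ such that
\begin{equation}\label{phinu}
\phi_\xi(t)=\int_0^{s_\xi(t)}\chi_s(t)\,ds,\qquad\nu_\xi(t)=\int_0^{s_\xi(t)}\vartheta_s(t)\chi_s(t)\,ds
\end{equation}
satisfy, for some constant $H_\xi$,
\begin{equation}\label{GHD}
\phi_\xi=\K\nu_\xi-2\xi_1\log\ell_\alpha-2\xi_2\log\ell_\beta+H_\xi,\qquad\int_0^1\nu_\xi\,dt=\xi_1+\xi_2.
\end{equation}
The function $s_\xi$ is monotone, and $\theta_\xi(t):=\vartheta_{s_\xi(t)}(t)$ is admissible.
\item[(ii)] Let $f$ be a bounded continuous function of finitely many edges, let $\xi_2\in(0,1)$, and let $I\subset(0,1)$ be a closed interval. For every $\eps>0$ there is $\kappa>0$ such that, for all large $N$,
\begin{equation}\label{LE}
\P\bigg(\Big|\frac1N\sum_{j:\,j/N\in I}f\big(\omega^N_{(2j,\,2\lfloor N\xi_2\rfloor)}\big)-\int_I\Big(\int f\,d\G_{\theta_\xi}\Big)d\xi_1\Big|>\eps\bigg)\le e^{-\kappa N}.
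\end{equation}
The same holds along vertical segments.
\end{enumerate}
\end{theorem}

Thus each spectral value $t$ reaches the point $\xi$ from its own boundary point $s_\xi(t)$, and it keeps the weight $\vartheta_s(t)$ that it had there. The simplest case is that of two homogeneous inputs which do not match.

\begin{corollary}\label{riemann}
Let $\alpha<\beta$, and let $\ba(s)=\ba'$ for $s\le1$ and $\ba(s)=\ba''\ne\ba'$ for $s>1$. Then $\theta_\xi=\vartheta_{\ba''}$ on $(0,t^*)$ and $\theta_\xi=\vartheta_{\ba'}$ on $(t^*,1)$, where $t^*\in[0,1]$ depends only on the direction of $\xi-(1,0)$. In an open sector around the direction $(-1,1)$ we have $0<t^*<1$. There $\G_{\theta_\xi}$ is not a product equilibrium: along some up-right path its edges are dependent.
\end{corollary}

The theorem concerns averages over segments, which may be arbitrarily short on the macroscopic scale, and not the law at one prescribed vertex. Exchanging the two parities and replacing $x$ by $1/(\gamma x)$ brings every triple with $\lambda\ne0$ and $a\ne b$ into $\mathcal A$, but we do not treat profiles which touch or cross $\{\lambda=0\}$ or $\{a=b\}$. Nor do we treat inputs outside the $\mathrm{GB}_{II}$ family. The proof uses the fact that these laws have the largest entropy which their conserved quantities allow.

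Theorem \ref{main} and Corollary \ref{riemann} are proved in Section \ref{proof}. In Section \ref{coord} we introduce spectral coordinates on a path. Section \ref{stat} deals with stationary laws. Its main result is an entropy inequality whose equality cases are Gibbs laws. Throughout, $C$ denotes a finite constant which does not depend on the length of a path or on the values it carries.

\section{Spectral coordinates of a path}\label{coord}

For a pair of edges, with primes referring to the second edge, define the positive quantities
\[
\eta_0=-\log(pp'),\qquad\eta_1=-\log\big(q(1-p')\big),\qquad\eta=-\log\big(p(1-q)p'(1-q')\big).
\]
The ratios $q/p$ and $(1-p)/(1-q)$ lie between $1$ and $\gamma$. Hence each of $\eta_0$, $\eta_1$ and $|\log x|+|\log x'|$ is at most $\eta+C$. For a path with pairs $\omega_1,\dots,\omega_n$, let $E_0$, $E_1$ and $H$ be the sums of $\eta_0$, $\eta_1$ and $\eta$ over the pairs. With $c_0=b-a$, $c_1=2\lambda$ and $c=a-\lambda$, formula \eqref{dens} gives
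\begin{equation}\label{GBexp}
d\,\mathrm{GB}_\ba\propto\exp(-c_0E_0-c_1E_1-cH)\prod_{j=1}^{2n}\frac{dx_j}{x_j}.
\end{equation}

For a single pair,
\begin{equation}\label{pair}
\Psi(z)=\begin{pmatrix}pp'z+q(1-p')&A\\A'z&(1-p)q'+(1-q)(1-q')z\end{pmatrix},
\end{equation}
where the constants $A,A'$ are such that the columns of $\Psi(1)$ sum to one. For $n$ pairs, it follows that $\Psi$ is a polynomial of degree $n$ with $\deg\Psi_{12}<n$ and $\Psi_{21}(0)=0$, and that
\begin{equation}\label{coef}
\Psi_{11}(z)=e^{-E_0}z^n+\dots+e^{-E_1},\qquad\det\Psi(z)=e^{-H}\prod_{j=1}^{2n}(z-\gamma_j).
\end{equation}
The columns of $\Psi(1)$ are probability vectors, and both entries of its first row lie between the numbers $p$ and $q$ of the first edge. We write $\varkappa=\Psi_{11}(1)$.

\begin{lemma}\label{lax}
In a configuration, $\Psi$, $E_0$, $E_1$ and $H$ depend only on the ends of the path.
\end{lemma}

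\begin{proof}
In a unit square, the three products $pp'$, $q(1-p')$ and $(1-p)q'$ take the same values on $(x,y)$ and on $(v,u)$. These are the three identities recorded in \cite[Section 2]{KLPW}, and they can be checked from \eqref{Fab}. They determine \eqref{pair}, since $\alpha\beta\,pp'\,(1-q)(1-q')=q(1-p')\,(1-p)q'$. So $\Psi$ does not change when a path is moved across a square. Now use \eqref{coef}.
\end{proof}

\begin{lemma}\label{volume}
Fix the parameters of the $2n$ edges of a path. Then \eqref{spec} holds and
\[
\frac{\Psi_{21}(z)}{z\Psi_{11}(z)}=\sum_{i=1}^n\frac{w_i}{\ell_z(t_i)},\qquad w_i>0.
\]
The map $(x_j)\mapsto(t_i,w_i)$ is a diffeomorphism of $(0,\infty)^{2n}$ onto $\{0<t_1<\dots<t_n<1\}\times(0,\infty)^n$, and
\begin{equation}\label{vol}
\prod_{j=1}^{2n}\frac{dx_j}{x_j}=\prod_{i=1}^n\frac{dt_i}{t_i(1-t_i)}\,\frac{dw_i}{w_i}.
\end{equation}
\end{lemma}

\begin{proof}
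Let $\mathcal S_j$ be the set of functions $g(z)=\sum_{i=1}^mr_i/(z+z_i)$ with $m=\lceil j/2\rceil$, $r_i>0$ and $0\le z_1<\dots<z_m$, where $z_1=0$ exactly when $j$ is odd. Give it the volume $\prod dr_i/r_i\prod_{z_i>0}dz_i/z_i$. The matrix $M(z)$ sends the column $(1,z g)$ to a multiple of $(1,z\hat g)$, where
\[
\hat g(z)=\frac1{k(\infty)}+\frac{\gamma-z}{zk(z)},\qquad k=\gamma x\Big(1+\frac qp\,g\Big).
\]
We claim that $(x,g)\mapsto\hat g$ is a volume preserving diffeomorphism of $(0,\infty)\times\mathcal S_j$ onto $\mathcal S_{j+1}$, where $(0,\infty)$ carries $dx/x$. Starting from $g=0$, the lemma then follows by induction, with $t_i=1/(1+z_i)$ and $w_i=r_it_i$.

The step $(x,g)\mapsto k$ multiplies $x$ by a constant and the residues by a function of $x$, so it preserves the volume. The functions $k$ so obtained are exactly
\[
k=k(\infty)\prod_{i=1}^m\frac{z+\zeta_i}{z+z_i},\qquad z_1<\zeta_1<\dots<z_m<\zeta_m.
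\]
In these coordinates the volume is
\begin{equation}\label{cauchy}
\Big|\det\Big(\frac1{z_i-\zeta_l}\Big)_{i,l=1}^m\Big|\,\frac{dk(\infty)}{k(\infty)}\prod_ld\zeta_l\prod_{z_i>0}\frac{dz_i}{z_i}.
\end{equation}
By interlacing, $k\mapsto1/(zk)$ is a bijection onto $\mathcal S_{j+1}$. Write $1/(zk)=\sum_\zeta d_\zeta/(z+\zeta)$, where $\zeta$ runs over the $\zeta_l$ and, for even $j$, also takes the value $0$. The gradient of $\log d_\zeta$ with respect to $\log k(\infty)$ and the non-zero $z_i$ is $(-1,(z_i-\zeta)^{-1})$. Column operations turn it into $(-1,\zeta z_i^{-1}(z_i-\zeta)^{-1})$. For even $j$ the row $\zeta=0$ becomes $(-1,0,\dots,0)$, and for odd $j$ we have $-1=\zeta/(z_1-\zeta)$. In both cases the volume of $\mathcal S_{j+1}$ pulls back to \eqref{cauchy}.

Finally, $\sum d_\zeta=1/k(\infty)$, so $\hat g=\sum_\zeta(\gamma+\zeta)d_\zeta/(z+\zeta)$. This last step again only rescales the residues.
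\end{proof}

By Lemmas \ref{lax} and \ref{volume}, the change of variables between two paths with the same ends preserves $\prod dx_j/x_j$. In particular, it preserves the laws \eqref{gibbs}. Put
\[
P(t)=\prod_{i=1}^n(t-t_i),\qquad D(t)=\prod_{j=1}^{2n}\ell_{\gamma_j}(t).
\]
When a path is cut in two at an even vertex, the superscripts $-$ and $+$ refer to its first and second part.

\begin{lemma}\label{three}\
\begin{enumerate}
\item[(i)] For every $i$ we have $w_i\le1/\varkappa\le Ce^{\eta(\omega_1)}$ and $1/w_i\le Ce^{H}P'(t_i)^2/D(t_i)$.
\item[(ii)] If $\var f<\infty$, then $|\sum f(t_i)-\sum f(t_i^-)-\sum f(t_i^+)|\le\var f$.
\item[(iii)] If the first part has $k<n$ pairs, then $P^-$ is the monic orthogonal polynomial of degree $k$ for the measure $\sum_iw_iD^-(t_i)^{-1}\delta_{t_i}$. Its norm satisfies
\begin{equation}\label{norm}
H^-+2\log\varkappa-C\le-\log\|P^-\|^2\le H^-+\eta(\omega_{k+1})+C.
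\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat\Psi(t)=t^n\Psi(1-1/t)$. Then $\widehat\Psi_{11}=\varkappa P$ and $\det\widehat\Psi=e^{-H}D$. Also $\widehat\Psi_{21}=(t-1)R$ and $\widehat\Psi_{12}=tR^*$, where $R$ and $R^*$ have degree $n-1$ and leading coefficients $1-\varkappa$ and $\Psi_{12}(1)$. By Lemma \ref{volume}, $R/(\varkappa P)=\sum w_i/(t-t_i)$. Define $w_i^*$ by $R^*/(\varkappa P)=\sum w_i^*/(t-t_i)$.

(i) Evaluating the determinant at $t_i$ gives
\[
w_iw_i^*\,t_i(1-t_i)\,\varkappa^2P'(t_i)^2=e^{-H}D(t_i).
\]
Hence $w_i^*>0$. The bounds follow from $\sum w_i=(1-\varkappa)/\varkappa$ and $\sum w_i^*=\Psi_{12}(1)/\varkappa\le C$.

(ii) From $\Psi=\Psi^-\Psi^+$ we get
\[
\frac{\varkappa P}{\varkappa^-P^-\,\varkappa^+P^+}=1+\Big(\sum_i\frac{w_i^{*-}\,t}{t-t_i^-}\Big)\Big(\sum_i\frac{w_i^+\,(t-1)}{t-t_i^+}\Big).
\]
For $\im t>0$ the first bracket lies in the lower half-plane and the second in the upper one. So the right-hand side avoids $(-\infty,0]$, and the continuous argument of $P/(P^-P^+)$ which vanishes at infinity stays in $(-\pi,\pi)$. Letting $t$ tend to the real axis, we see that on every half-line the numbers of zeros of $P$ and of $P^-P^+$ differ by at most one. This implies (ii).

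(iii) We have $\det\widehat\Psi^-\cdot\widehat\Psi^+_{21}=\widehat\Psi^-_{11}\widehat\Psi_{21}-\widehat\Psi^-_{21}\widehat\Psi_{11}$. Evaluating this at the points $t_i$ gives, for any polynomial $Q$,
\[
\sum_i\frac{w_iQ(t_i)P^-(t_i)}{D^-(t_i)}=\frac{e^{-H^-}}{\varkappa\varkappa^-}\sum_i\frac{Q(t_i)R^+(t_i)}{P'(t_i)}.
\]
If $\deg Q\le k$, the last sum is the coefficient of $t^{n-1}$ in $QR^+$. This proves orthogonality and gives $\|P^-\|^2=e^{-H^-}(1-\varkappa^+)/(\varkappa\varkappa^-)$. Finally, $\varkappa/C\le\varkappa^-\le1$ and $1-\varkappa^+\ge e^{-\eta(\omega_{k+1})}/C$.
\end{proof}

\begin{lemma}\label{row}
In every unit square, $v/x$ and $y/u$ lie between $1$ and $\alpha/\beta$. A configuration on $\Z^2$ is determined by any one of its rows, and by any one of its columns.
\end{lemma}

\begin{proof}
With $r=(1+x)/(1+\alpha x)$ we have $v=x(\alpha r+\beta y)/(\beta r+\beta y)$. This gives the bound on $v/x$, and also
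\[
\Big|\frac{\partial\log v}{\partial\log y}\Big|\le\frac{|\sqrt\alpha-\sqrt\beta|}{\sqrt\alpha+\sqrt\beta}<1.
\]
Suppose that two configurations agree on a row. The supremum of the differences of their logarithms on the vertical edges just above it is finite, and by this contraction it is zero. So they agree on the next row. The remaining claims follow by symmetry: rotation by $\pi$ preserves configurations, and transposition exchanges $\alpha$ and $\beta$.
\end{proof}

\section{The stationary case}\label{stat}

We will use two classical facts about $\K$. Let $|\nu(t)|\le C(t(1-t))^{\delta-1}$ for some $\delta>0$, so that $\nu\in L^p$ for some $p>1$. First, $\K\nu$ is continuous on $\mathbb C$, and by M.~Riesz's theorem its derivative on $[0,1]$ is in $L^p$. Hence it is H\"older continuous and of bounded variation there, with bounds depending only on $C$ and $\delta$. In particular, $\var V_\theta<\infty$ for admissible $\theta$. Second,
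\begin{equation}\label{energy}
\int\nu\,dt=0\ \text{ and }\ \int\nu\,\K\nu\,dt\ge0\quad\Longrightarrow\quad\nu=0.
\end{equation}

\subsection{The Gibbs laws}

\begin{proof}[Proof of Proposition \ref{exist}]
On the square $[0,2m]^2$, the law \eqref{gibbs} defines the same random configuration whichever path from $(0,0)$ to $(2m,2m)$ is used. Every path in the square extends to such a path. By Lemma \ref{three}(ii), its marginal lies between $e^{-4\var V_\theta}$ and $e^{4\var V_\theta}$ times its own law \eqref{gibbs}. Average over the even translations of the square, and take a weak limit point as $m\to\infty$. This gives a law with the required properties.

For any such law, Lemma \ref{three}(ii) gives $\G(A\cap A')\ge C^{-1}\G(A)\G(A')$ whenever $A$ and $A'$ depend on disjoint intervals of pairs in one row. Hence the row is ergodic under the shift by one pair, and so is a column. The rows of two such laws are mutually absolutely continuous, so they coincide. By Lemma \ref{row}, the two laws coincide.
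\end{proof}

\subsection{An entropy inequality}

Fix $\gamma\in\{\alpha,\beta\}$. A \emph{stationary sequence} is a shift invariant law $\Q$ of pairs $(\omega_j)_{j\in\Z}$, all edges having parameter $\gamma$, such that $\<\eta\><\infty$. Here $\<\cdot\>$ is the expectation under $\Q$. Let $h_n(\Q)$ be the entropy of $n$ consecutive pairs with respect to $\prod dx_j/x_j$, and let
\[
h(\Q)=\lim_n\frac{h_n(\Q)}n=\inf_n\frac{h_n(\Q)}n\in[-\infty,\infty).
\]
By Lemma \ref{three}(ii), there is a probability measure $\rho=\rho_\Q$ on $(0,1)$ such that the spectrum of $n$ consecutive pairs satisfies
\begin{equation}\label{dos}
\Big|\Big\langle\sum_{i=1}^nf(t_i)\Big\rangle-n\int f\,d\rho\Big|\le\var f.
\end{equation}
If $\Q$ is ergodic, the same lemma and the ergodic theorem give $\frac1n\sum\delta_{t_i}\to\rho$ almost surely. Put
\begin{equation}\label{chi}
\chi_\Q=\K\rho-2\log|\ell_\gamma|+\<\eta\>.
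\end{equation}
This function is bounded above on $[0,1]$.

\begin{lemma}\label{pos}
We have $\chi_\Q\ge0$ on $\mathbb C$, and
\begin{equation}\label{ends}
-\int\log t\,d\rho\le\<\eta_0\>,\qquad-\int\log(1-t)\,d\rho\le\<\eta_1\>.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{three}(i), $\ell_\gamma(t_i)^{2n}/P'(t_i)^2\le Ce^{H+\eta(\omega_1)}$. Expanding in partial fractions gives
\[
|\ell_\gamma(t)^{n-1}/P(t)|\le Cn\,e^{(H+\eta(\omega_1))/2}/|\im t|.
\]
Take logarithms and expectations, divide by $n$, and let $n\to\infty$. This gives $\chi_\Q\ge0$ off the real axis, and then on it by monotone convergence. Next, \eqref{spec} and \eqref{coef} give
\begin{equation}\label{ends2}
-\sum\log t_i=E_0+\log\varkappa\le E_0,\qquad-\sum\log(1-t_i)=E_1+\log\varkappa\le E_1,
\end{equation}
and \eqref{ends} follows by Fatou's lemma.
\end{proof}

For $\theta$ as in \eqref{adm}, define
\begin{align}
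L_\theta(\Q)&=\int_0^1\theta\chi_\Q\,dt+c_0\<\eta_0\>+c_1\<\eta_1\>-\int W\,d\rho\label{L1}\\
&=\<c_0\eta_0+c_1\eta_1+c\,\eta\>+\int V_\theta\,d\rho-2\int_0^1\theta\log\ell_\gamma\,dt.\label{L2}
\end{align}
The two expressions agree by \eqref{chi} and Fubini's theorem.

\begin{theorem}\label{ineq}
For every stationary sequence $\Q$ and every admissible $\theta$,
\[
h(\Q)\le L_\theta(\Q).
\]
If equality holds, then $\Q$ is the law of a row (if $\gamma=\alpha$) or of a column (if $\gamma=\beta$) under $\G_\theta$.
\end{theorem}

\begin{proof}
Both sides are integrals over the ergodic decomposition of $\Q$; for the entropy see \cite[Chapter 15]{Geo}. So for the inequality we may assume that $\Q$ is ergodic.

Let $\chi^\eps\ge\chi_\Q\ge0$ be defined by \eqref{chi} with $\log|t-r|$ replaced by $\log\max\{|t-r|,\eps\}$. Put $y_i=-\log w_i$, and let $d(t,y)$ be the distance from $y/n$ to the interval $[0,\chi^\eps(t)]$. By Lemma \ref{three}(i),
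\[
-\eta(\omega_1)-C\le y_i\le2\sum_{j\ne i}\log|t_i-t_j|-2n\log\ell_\gamma(t_i)+H+C.
\]
The ergodic theorem therefore gives $\max_id(t_i,y_i)\to0$ in $L^1$. Consider the function
\[
g=\prod_{i=1}^nt_i(1-t_i)\theta(t_i)\,e^{-d(t_i,y_i)/\eps}.
\]
By \eqref{vol}, its integral with respect to $\prod dx_j/x_j$ is $m^n/n!\le e^m$, where $m=n\int\theta(\chi^\eps+2\eps)\,dt$. Jensen's inequality gives $h_n(\Q)\le m-\<\log g\>$. By \eqref{ends2} and \eqref{dos},
\[
h(\Q)\le\int_0^1\theta(\chi^\eps+2\eps)\,dt+c_0\<\eta_0\>+c_1\<\eta_1\>-\int W\,d\rho.
\]
Letting $\eps\to0$ proves the inequality.

For the case of equality, let $\Ent$ denote relative entropy. Let $\Q_n$ be the marginal of a stationary sequence $\Q$ on $n$ pairs, and let $G_n$ be the law \eqref{gibbs} on these pairs. By \eqref{GBexp}, \eqref{dos} and \eqref{L2},
\begin{equation}\label{relent}
\Ent(\Q_n\,|\,G_n)=nL_\theta(\Q)-h_n(\Q)+\kappa_n+O(1).
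\end{equation}
Here $\kappa_n$ is the logarithm of the normalizing constant of $G_n$ with respect to $\prod dx_j/x_j$, plus $2n\int\theta\log\ell_\gamma\,dt$. It does not depend on $\Q$. By Lemma \ref{three}(ii), $|\kappa_{n+k}-\kappa_n-\kappa_k|\le C$, so $\kappa_n=n\kappa_\infty+O(1)$ for some number $\kappa_\infty$.

Let $\Q^*$ be the law of the row or column under $\G_\theta$. For $\Q^*$ the left-hand side of \eqref{relent} is bounded, so $\kappa_\infty=h(\Q^*)-L_\theta(\Q^*)\le0$. Now suppose that $h(\Q)=L_\theta(\Q)$. Since $h_n(\Q)\ge nh(\Q)$, formula \eqref{relent} shows that $\Ent(\Q_n\,|\,G_n)$ is bounded. Then so is $\Ent(\Q_n\,|\,\Q_n^*)$, and therefore $\Q\ll\Q^*$. As $\Q^*$ is ergodic, $\Q=\Q^*$.
\end{proof}

\subsection{\texorpdfstring{The $\mathrm{GB}_{II}$ laws are equality cases}{The GBII laws are equality cases}}

In this subsection $\ba\in\mathcal A$, and $c_0=b-a$, $c_1=2\lambda$, $c=a-\lambda$. We write
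\[
\mathsf F(w)={}_2F_1(a-\lambda,b-\lambda;a+b;w),\qquad Z=B(b+\lambda,a-\lambda)B(b-\lambda,a+\lambda).
\]

\begin{lemma}\label{hyp}
The function $\vartheta=\vartheta_\ba$ is real-analytic and admissible, and
\[
\ba_\vartheta=\ba,\qquad V_\vartheta\equiv\log Z,\qquad\log\mathsf F(1-\gamma)=-\int_0^1\vartheta\log\ell_\gamma\,dt.
\]
In particular, $\G_\vartheta$ is the product equilibrium with parameter $\ba$. For $\ba$ in a compact subset of $\mathcal A$, the corresponding function $W$ in \eqref{adm} is bounded and Lipschitz in $\ba$, uniformly in $t$, and $|W'(t)|\le C(t(1-t))^{\delta-1}$ for some $\delta>0$.
\end{lemma}

\begin{proof}
For $\im t>0$, Euler's integral gives
\[
G(t):=t^{-c}\,\mathsf F(1/t)=\frac1{B(b-\lambda,a+\lambda)}\int_0^1r^{c+c_0-1}(1-r)^{c+c_1-1}(t-r)^{-c}\,dr.
\]
Move the contour to the lower semicircle from $0$ to $1$. On it $|t-r|\ge|\im r|=|r(1-r)|$ for $\im t\ge0$, and $|t-r|\ge t(1-t)$ for $t\in[0,1]$. Hence $G$ is continuous on the closed upper half-plane. On $[0,1]$ it is Lipschitz in $\ba$ and satisfies $|G'|\le C(t(1-t))^{\delta-1}$ for $0<\delta<\min\{c_0,c_1,1\}$, locally uniformly in $\ba$. The values $G(0)$ and $G(1)$ are non-zero beta integrals.

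On $(0,1)$, the real and imaginary parts of $\mathsf F(1/t)$ solve the hypergeometric equation. By Abel's formula for their Wronskian, $\im(\overline GG')$ is a constant multiple of $t^{c_0-1}(1-t)^{c_1-1}$. If $2\lambda$ is not an integer, Gauss's connection formula reads $\mathsf F(w)=K_1f_1(w)+K_2(1-w)^{2\lambda}f_2(w)$. Here $f_1,f_2$ are real-analytic at $1$, with $f_1(1)=f_2(1)=1$, and $K_1K_2=-\pi/(2\lambda\sin(2\pi\lambda)Z)$. This identifies the constant:
\begin{equation}\label{wronsk}
\im(\overline GG')=\pi Z^{-1}t^{c_0-1}(1-t)^{c_1-1}.
\end{equation}
By continuity, \eqref{wronsk} holds for all $\lambda$. Thus $G$ has no zeros on $[0,1]$. Since $W=-\log Z-2\log|G|$ by \eqref{vartheta}, the regularity statements follow.

If $0<A_1\le A_2$ and $A_3\ge A_1+A_2$, then ${}_2F_1(A_1,A_2;A_3;\cdot)$ has no zeros in $\mathbb C\setminus[1,\infty)$, see \cite[\S15.13]{DLMF}. So $\arg G$ is a bounded harmonic function in the upper half-plane. It equals $0$ on $[1,\infty)$ and $-\pi c$ on $(-\infty,0]$. By \eqref{wronsk}, its derivative on $(0,1)$ is $\pi\vartheta$. Therefore $\int\vartheta\,dt=c$ and
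\[
G(t)=\exp\Big(-\int_0^1\log(t-r)\,\vartheta(r)\,dr\Big).
\]
Taking the modulus gives $V_\vartheta\equiv\log Z$. Analytic continuation of $t^cG(t)$ in the variable $1/t$ gives the formula for $\mathsf F(1-\gamma)$.
\end{proof}

\begin{proposition}\label{GB}
Let $\Q$ be the stationary sequence with independent pairs of law $\mathrm{GB}_\ba$, and write $\vartheta=\vartheta_\ba$, $\chi=\chi_\Q$. Then $\rho_\Q=\vartheta\chi\,dt$, equality holds in \eqref{ends}, and
\begin{equation}\label{hGB}
h(\Q)=\int_0^1\big(1-\log(t(1-t)\vartheta)\big)\,\vartheta\chi\,dt.
\end{equation}
Moreover, $\chi$ is the unique continuous solution of \eqref{dress}. It is strictly positive and jointly continuous on $\mathcal A\times[0,1]$.
\end{proposition}

\begin{proof}
Let $\mathcal N(\lambda,a,b)$ be the product of the normalizing constants in \eqref{dens} for $\lambda$ and for $-\lambda$. By Euler's transformation,
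\[
\iint e^{-c_0\eta_0-c_1\eta_1-c\eta}\,\frac{dx\,dx'}{xx'}=\gamma^{2\lambda}\mathcal N=Z\,\mathsf F(1-\gamma)^2.
\]
So $h(\Q)=\<c_0\eta_0+c_1\eta_1+c\eta\>+\log Z+2\log\mathsf F(1-\gamma)$. By \eqref{L2} and Lemma \ref{hyp}, this is $L_\vartheta(\Q)$. Theorem \ref{ineq} now shows that $\vartheta$ minimizes $\theta\mapsto L_\theta(\Q)$. Differentiate \eqref{L1} at $\eps=0$ along $\theta=\vartheta e^{\eps f}$. Smooth functions $f$ give $\rho=\vartheta\chi\,dt$, while $f=\log t$ and $f=\log(1-t)$ give equality in \eqref{ends}. Formula \eqref{hGB} follows.

Since $0\le\chi\le C$, the function $\chi$ is H\"older continuous, locally uniformly in $\ba$, and it solves \eqref{dress}. If $g$ is the difference of two solutions, then $\int\vartheta g\,\K(\vartheta g)\,dt=\int\vartheta g^2\,dt\ge0$, so $g=0$ by \eqref{energy}. Uniqueness and equicontinuity give continuity in $\ba$.

Suppose that $\chi(t_0)=0$ for some $t_0\in(0,1)$. Then the density $\vartheta\chi$ is continuous and zero at $t_0$, so \eqref{chi} gives $\chi(t_0+i\eps)=o(\eps)$. This contradicts Harnack's inequality, because $\chi$ is a positive harmonic function in the upper half-plane. At the endpoints, equality in \eqref{ends} gives
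\[
\chi(0)=\<\eta-2\eta_0\>=(\partial_b-\partial_a)\log\mathcal N,\qquad\chi(1)=\<\eta-2\eta_1\>-2\log\gamma=\partial_\lambda\log\mathcal N.
\]
The function $\log\mathcal N$ is the logarithm of a Laplace transform, and it is strictly convex in these two directions on $\{|\lambda|<\min\{a,b\}\}$. It is symmetric in $a,b$ and even in $\lambda$. Hence both derivatives are positive on $\mathcal A$.
\end{proof}

\subsection{Discussion of known results}

The matrices $M$ form a Lax representation in the sense of \cite{SV}. The recursion in Lemma \ref{volume} is a form of the Schur algorithm, and \eqref{vol} is a multipoint relative of the Jacobians of Killip and Nenciu \cite{KN}.

The identity $V_{\vartheta_\ba}\equiv\mathrm{const}$ is the mean field equation of the beta Jacobi ensemble at high temperature, whose solution is the density of the associated Jacobi polynomials \cite{TT}. Spohn \cite{Spo} discovered the link between such ensembles and generalized Gibbs laws for the Toda lattice. For the corresponding large deviation principles see \cite{MM,GGKL}. Formula \eqref{hGB} has the form of the entropy in that theory. The treatment of the equality case in Theorem \ref{ineq} follows Bowen \cite{Bow}.

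Equation \eqref{GHD} is the integrated form of generalized hydrodynamics, studied for other kernels by H\"ubner and Doyon \cite{HD}, who also prove that it conserves entropy. Reading large scale dynamics from the largest term of a tau function, as we do below, goes back to Lax and Levermore \cite{LL}; see also \cite{DM}. The use of entropy to obtain local equilibrium is due to Yau \cite{Yau}; see also \cite{Kos}. In Yau's method an ergodic property of the dynamics yields the hydrodynamic equation. Here the equation is obtained first, by a deterministic argument, and no ergodic property of the dynamics is needed.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Overview of the proof}

We compute the entropy of a path in two ways. The dynamics conserves it exactly. The largest entropy compatible with the macroscopic profile turns out to be conserved as well. The two agree on the boundary, so they agree everywhere, and Theorem \ref{ineq} identifies the local law. The steps are as follows.
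\begin{enumerate}
\item Subsection \ref{sec:bdry}: we record the law of large numbers on the boundary.
\item Subsection \ref{sec:exch}: we compare the spectra seen from two vertices.
\item Subsection \ref{sec:hydro}: comparison with all the boundary vertices gives \eqref{GHD}.
\item Subsection \ref{sec:reg}: the maximum principle shows that $s_\xi$ is monotone and $\theta_\xi$ is admissible. This proves part (i).
\item Subsections \ref{sec:local} and \ref{sec:end}: we construct local limits, balance the entropy, and prove part (ii).
\end{enumerate}

\subsection{The boundary data}\label{sec:bdry}

Let $\Q_s$ be the product sequence of Proposition \ref{GB} associated with $s\in[0,2]$, and let $\<\cdot\>_s$ be its expectation. Put
\[
\phi^0_s=\int_0^s\chi_{s'}\,ds',\qquad\nu^0_s=\int_0^s\vartheta_{s'}\chi_{s'}\,ds'.
\]
By Lemma \ref{hyp} and Proposition \ref{GB}, $C^{-1}\le\chi_s\le C$ and $\vartheta_s\le C(t(1-t))^{\delta-1}$, uniformly in $s$.

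For an even vertex $\mathbf i$ of the square, consider a path from $(0,0)$ to $\mathbf i$. Let $\nu^N_{\mathbf i}$ be $1/N$ times the counting measure of its spectrum, and let $H^N_{\mathbf i}=H/N$. By Lemma \ref{lax}, neither depends on the path. Call a deterministic sequence of boundary data \emph{regular} if, for every rational $s\in[0,2]$, at the end $\mathbf i$ of the first $\lfloor Ns\rfloor$ boundary pairs,
\begin{equation}\label{regular}
\nu^N_{\mathbf i}\to\nu^0_s\,dt\ \text{ weakly},\qquad H^N_{\mathbf i}\to\int_0^s\<\eta\>_{s'}\,ds'.
\end{equation}

For our random data, deviations of any fixed size in \eqref{regular} have exponentially small probability. Indeed, $\eta$ has a uniformly bounded exponential moment, so Bernstein's inequality applies to $H$, and likewise to $E_0$, $E_1$ and the logarithm of the joint density. For the spectrum, take a smooth $f$ and cut the boundary into blocks of $k$ pairs. By Lemma \ref{three}(ii), $\sum f(t_i)$ is within $CN\var f/k$ of a sum of independent bounded variables, whose means are given by \eqref{dos}. Then let $k$ be large. In particular, almost every realization is regular.

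\subsection{An exchange inequality}\label{sec:exch}

In this subsection and the next one, the boundary data are deterministic and regular. Let $(t_i,w_i)_{i\le2N}$ be the spectral coordinates of the whole boundary. Consider even vertices $\mathbf i=\mathbf i_N$ with $\mathbf i/(2N)\to\xi$, where $\xi\ne(0,0),(1,1)$. Put $k=(i_1+i_2)/2$ and $D_{\mathbf i}=\ell_\alpha^{i_1}\ell_\beta^{i_2}$. Let $\|P_{\mathbf i}\|$ be the norm in Lemma \ref{three}(iii) for a cut at $\mathbf i$, and set $b^N_{\mathbf i}=-\frac1N\log\|P_{\mathbf i}\|^2$.

Regularity gives $\eta(\omega_1)=o(N)$ for the first boundary pair, hence $\log\varkappa=o(N)$. So \eqref{norm} gives
\begin{equation}\label{sandwich}
H^N_{\mathbf i}-o(1)\le b^N_{\mathbf i}\le H^N_{\mathbf i'}+o(1),
\end{equation}
where $\mathbf i'$ is any vertex one pair further than $\mathbf i$. In particular, $b^N_{\mathbf i}$ is bounded. Suppose that, along a subsequence, $\nu^N_{\mathbf i}\to\nu$ and $b^N_{\mathbf i}\to b_\infty$. We then call $(\nu,\phi)$ a \emph{limit state} at $\xi$, where
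\begin{equation}\label{state}
\phi=\K\nu-2\xi_1\log\ell_\alpha-2\xi_2\log\ell_\beta+b_\infty.
\end{equation}

\begin{lemma}\label{exchange}
Every limit state satisfies $\nu\le\nu^0_2\,dt$, so $\nu$ has a density and $\phi$ is continuous. If $(\nu,\phi)$ and $(\nu',\phi')$ are limit states along the same subsequence, possibly at different points, then
\[
(\phi'-\phi)(\nu'-\nu)\ge0\quad\text{almost everywhere on }(0,1).
\]
\end{lemma}

\begin{proof}
For a subset $S$ of $\{t_1,\dots,t_{2N}\}$, let
\[
\mathsf w(S)=\prod_{t_i\in S}\frac{w_i}{D_{\mathbf i}(t_i)}\prod_{t_i,t_j\in S,\ i<j}(t_i-t_j)^2,\qquad\tau_j=\sum_{|S|=j}\mathsf w(S).
\]
By Heine's formula, $\tau_j$ is a Hankel determinant of the measure in Lemma \ref{three}(iii), and $\tau_{j+1}/\tau_j$ is the squared norm of its $j$th monic orthogonal polynomial. These norms decrease with $j$, because the measure lives on $[0,1]$. Hence, for $j$ of either sign,
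\begin{equation}\label{concave}
\tau_{k+j}\le\tau_k\exp(-jNb^N_{\mathbf i}).
\end{equation}

Choose a random $k$-element set $S$ with probability $\mathsf w(S)/\tau_k$. This is a determinantal process whose kernel is the projection $\Pi$ onto polynomials of degree less than $k$. Let $J$ be multiplication by $t$, and let $f$ be a polynomial. Then $\sum_{t\in S}f(t)$ has variance $O(N)$ and mean $\operatorname{Tr}\Pi f(J)\Pi$. Since $J$ is tridiagonal in the basis of orthonormal polynomials, this mean differs by $O(1)$ from the trace of $f(\Pi J\Pi)$ on the range of $\Pi$, which is $N\int f\,d\nu^N_{\mathbf i}$. Thus $\frac1N\sum_{t\in S}\delta_t\to\nu$ in probability. There are at most $2^{2N}$ subsets, so we can fix sets $S=S_N$ with
\begin{equation}\label{typical}
\frac1N\sum_{t\in S}\delta_t\to\nu,\qquad\mathsf w(S)\ge2^{-2N-1}\tau_k.
\end{equation}
This proves that $\nu\le\nu_2^0\,dt$.

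Choose $S'$ in the same way for the second state, with vertex $\mathbf i'$ and weight $\mathsf w'$. Put
\[
\mu_N=\frac1N\Big(\sum_{t\in S'}\delta_t-\sum_{t\in S}\delta_t\Big),\qquad g_N=\frac1N\log\frac{D_{\mathbf i}}{D_{\mathbf i'}}+b^N_{\mathbf i'}-b^N_{\mathbf i}.
\]
For an interval $A$, exchange the parts of $S$ and $S'$ which lie in $A$:
\[
T=(S\setminus A)\cup(S'\cap A),\qquad T'=(S'\setminus A)\cup(S\cap A).
\]
In the ratio $\mathsf w(T)\mathsf w'(T')/(\mathsf w(S)\mathsf w'(S'))$ the factors $w_i$ cancel. So do the factors $(t_i-t_j)^2$ with both points in $A$ or both outside $A$. The logarithm of the ratio is therefore
\[
N\int_A\log\frac{D_{\mathbf i'}}{D_{\mathbf i}}\,d\mu_N-2N^2\iint_{A\times A^c}\log|t-r|\,\mu_N(dt)\mu_N(dr).
\]
Since $|T|-|S|=|S'|-|T'|=N\mu_N(A)$, formulas \eqref{concave} and \eqref{typical} bound the same logarithm from above by $N^2\mu_N(A)(b^N_{\mathbf i'}-b^N_{\mathbf i})+CN$. Thus, for every interval $A$,
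\begin{equation}\label{exch}
\int_Ag_N\,d\mu_N+2\iint_{A\times A^c}\log|t-r|\,\mu_N(dt)\mu_N(dr)\ge-\frac CN.
\end{equation}

Take $A=[\zeta,\zeta+\eps)$, multiply by $\psi(\zeta)/\eps$, where $\psi\ge0$ is continuous with compact support, and integrate over $\zeta$. The kernel in the double integral becomes $k_\eps(t,r)\log|t-r|$, where $k_\eps$ is continuous and
\[
0\le k_\eps(t,r)\le\|\psi\|_\infty\min\{1,|t-r|/\eps\}.
\]
This kernel is continuous on $[0,1]^2$, so we can let $N\to\infty$. As $\eps\to0$, we have $k_\eps(t,r)\to\psi(t)$ for $t\ne r$. Dominated convergence gives $\int\psi\,(\phi'-\phi)(\nu'-\nu)\,dt\ge0$.
\end{proof}

\subsection{The macroscopic profile}\label{sec:hydro}

For $t\in(0,1)$, define a continuous non-decreasing function $\Phi_t$ on $\R$ by
\[
\Phi_t(\phi^0_s(t))=\nu^0_s(t),\qquad0\le s\le2,
\]
and let it be constant on each side of $[0,\phi^0_2(t)]$. On this interval it is strictly increasing.

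\begin{proposition}\label{hydro}
Let $\xi\ne(0,0),(1,1)$. Equation \eqref{GHD}, together with $\nu_\xi(t)=\Phi_t(\phi_\xi(t))$, has exactly one solution $(\phi_\xi,H_\xi)\in C[0,1]\times\R$. For regular data and even vertices with $\mathbf i/(2N)\to\xi$,
\[
\nu^N_{\mathbf i}\to\nu_\xi\,dt,\qquad H^N_{\mathbf i}\to H_\xi.
\]
\end{proposition}

\begin{proof}
By \eqref{chi}, \eqref{regular} and \eqref{sandwich}, the pair $(\nu^0_s,\phi^0_s)$ is a limit state along the whole sequence, for every rational $s\in(0,2)$. Let $(\nu,\phi)$ be a limit state at $\xi$. By Lemma \ref{exchange}, for almost every $t$ we have $0\le\nu(t)\le\nu^0_2(t)$ and
\[
\big(\phi(t)-\phi^0_s(t)\big)\big(\nu(t)-\nu^0_s(t)\big)\ge0\quad\text{for all rational }s\in(0,2).
\]
This forces $\nu(t)=\Phi_t(\phi(t))$. So every limit state is a solution, and solutions exist.

For two solutions, the monotonicity of $\Phi_t$ gives $\int(\phi'-\phi)(\nu'-\nu)\,dt\ge0$. By \eqref{energy}, $\nu'=\nu$, and so $\phi'-\phi$ is constant. Since $0<\int\nu\,dt<2$ and $\phi$ is continuous, we have $0<\phi<\phi_2^0$ on some interval. There $\Phi_t(\phi)=\Phi_t(\phi')$ implies $\phi=\phi'$, so the constant is zero.

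By compactness, $\nu^N_{\mathbf i}\to\nu_\xi\,dt$ and $b^N_{\mathbf i}\to H_\xi$ for every choice of vertices. Applying \eqref{sandwich} at $\mathbf i$ and at a vertex one pair earlier gives $H^N_{\mathbf i}\to H_\xi$.
\end{proof}

If $\xi$ is the point of the bottom or right side with coordinate $s$, then $\phi_\xi=\phi^0_s$. We use this formula as the definition at the corners $(0,0)$ and $(1,1)$, where \eqref{GHD} and the convergence statements also hold.

\subsection{Regularity of the profile}\label{sec:reg}

Let $d=\xi-\xi'\ne0$, and use \eqref{GHD}, with $\log|\ell_\gamma|$ in place of $\log\ell_\gamma$, to extend $g=\phi_\xi-\phi_{\xi'}$ to the Riemann sphere. It is harmonic outside $[0,1]$ and the two points $t_\gamma=1/(1-\gamma)$, $\gamma\in\{\alpha,\beta\}$. At $t_\alpha$ it tends to $+\infty$ if $d_1>0$, tends to $-\infty$ if $d_1<0$, and is harmonic if $d_1=0$. The same holds at $t_\beta$ with $d_2$.

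On $[0,1]$ its Laplacian is a positive multiple of $\nu_\xi-\nu_{\xi'}$. This is non-negative where $g>0$ and non-positive where $g<0$. The maximum principle therefore gives the following property:
\begin{equation}\label{MP}
\text{each component of $\{g>0\}$ contains a point where $g=+\infty$, and likewise for $-g$.}
\end{equation}

\emph{Order.} If $d_1,d_2\ge0$, then $g\ge0$ by \eqref{MP}. In particular, $0\le\phi_\xi\le\phi^0_2$. So the equation $\phi_\xi(t)=\phi^0_{s}(t)$ has a unique solution $s=s_\xi(t)$, and \eqref{phinu} holds. Together with Proposition \ref{hydro}, this proves existence and uniqueness in part (i). At the two corners, uniqueness follows from the value of $\int\nu_\xi\,dt$. The functions $\phi_\xi$ and $\phi^0_s$ are uniformly H\"older continuous in $t$, and $\partial_s\phi^0_s\ge C^{-1}$. Hence $s_\xi$ is H\"older continuous.

\emph{Lipschitz dependence on $\xi$.} Let $d_1,d_2\ge0$ and $|d|=d_1+d_2$. Then $\nu_\xi-\nu_{\xi'}$ is non-negative with mass $|d|$, so $0\le g\le H_\xi-H_{\xi'}+C|d|$ on $[0,1]$. On the other hand, $\vartheta_s\ge C^{-1}$ on $[\frac13,\frac23]$, and therefore
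\[
C|d|\ge\int_{1/3}^{2/3}g\,dt\ge\tfrac13(H_\xi-H_{\xi'})-C|d|.
\]
Thus $H_\xi$, $\phi_\xi(t)$ and $s_\xi(t)$ are Lipschitz in $\xi$, uniformly in $t$.

\emph{Monotonicity in $t$.} Let $\alpha<\beta$, and suppose that $t<t'$ and $s_\xi(t)<s<s_\xi(t')$. Let $\xi'$ be the boundary point with coordinate $s$. Then $g(t)<0<g(t')$, so $d_1$ and $d_2$ have opposite signs. As $\xi'$ lies on the bottom or right side, $d_1<0<d_2$. By \eqref{MP}, the open sets $\{g<0\}\ni t,t_\alpha$ and $\{g>0\}\ni t',t_\beta$ are connected. Both are symmetric under complex conjugation. So $t$ can be joined to $t_\alpha$, and $t'$ to $t_\beta$, by disjoint curves in the closed upper half of the sphere. This is impossible, because the cyclic order of these points on $\R\cup\{\infty\}$ is $t,t',t_\alpha,t_\beta$. Hence $s_\xi$ is non-increasing. If $\alpha>\beta$, the same argument shows that it is non-decreasing.

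\emph{Admissibility.} Since $s_\xi$ is monotone, $t\mapsto\ba(s_\xi(t))$ has bounded variation. Since $s_\xi$ is also H\"older continuous, this variation on $(0,t)$ and on $(1-t,1)$ is $O(t^\delta)$ as $t\to0$, for some $\delta>0$. Let $c_0(t)$ and $c_1(t)$ be the exponents of $\ba(s_\xi(t))$. Summing over dyadic intervals shows that
\[
\big(c_0(t)-c_0(0+)\big)\log t\qquad\text{and}\qquad\big(c_1(t)-c_1(1-)\big)\log(1-t)
\]
have bounded variation. By Lemma \ref{hyp}, so does the function $W$ of $\vartheta_{s_\xi(t)}$ evaluated at $t$. Hence $\theta_\xi$ is admissible, with exponents $c_0(0+)$ and $c_1(1-)$. This completes the proof of part (i).

\subsection{Local limits}\label{sec:local}

We now turn to part (ii), for a horizontal segment; the vertical case is the same. Suppose that \eqref{LE} fails. Then, along a subsequence, there are events $\mathcal E_N$ with $\log\P(\mathcal E_N)=o(N)$ on which the average in \eqref{LE} deviates by more than $\eps$, always in the same direction. Let $\P'$ be the law conditioned on $\mathcal E_N$, and let $\E'$ be its expectation. It suffices to prove that, along a further subsequence, the $\P'$-mean of the average converges to the integral in \eqref{LE}.

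By the exponential bounds of Subsection \ref{sec:bdry}, \eqref{regular} holds in $\P'$-probability. Hence so does the conclusion of Proposition \ref{hydro}. By the same bounds, the totals $H/N$, $E_0/N$ and $E_1/N$ converge in $L^1(\P')$ to their unconditioned limits. The entropy $\mathsf h_N$ of the boundary data under $\P'$, with respect to $\prod dx_j/x_j$, is $\log\P(\mathcal E_N)$ minus the $\P'$-mean of the logarithm of the original density. So
\begin{equation}\label{S}
\frac{\mathsf h_N}N\to\mathsf S:=\int_0^2h(\Q_s)\,ds.
\end{equation}

Consider the path which goes up the left side of the square to height $2\lfloor N\xi_2\rfloor$, crosses the square horizontally, and continues up to $(2N,2N)$. Denote its pairs by $\omega_1,\dots,\omega_{2N}$, and extend this sequence by constants. By Lemmas \ref{lax} and \ref{volume}, it has the same $H$, $E_0$, $E_1$ and the same entropy $\mathsf h_N$ as the boundary.

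Let $\xi(r)$, $0\le r\le2$, be the limiting polygonal line, parametrized by arc length. We write $\theta^r=\theta_{\xi(r)}$, and a dot denotes the derivative in $r$ along this line. For fixed $t$, the function $r\mapsto s_{\xi(r)}(t)$ is Lipschitz and non-decreasing, and it goes from $0$ to $2$. By \eqref{phinu} and \eqref{GHD}, for almost every $(r,t)$,
\begin{equation}\label{dot}
\dot\phi=\chi_{s}\,\dot s,\qquad\dot\nu=\theta^r\dot\phi,\qquad\dot\phi=\K\dot\nu-2\log\ell_\gamma+\dot H,
\end{equation}
where $s=s_{\xi(r)}(t)$ and $\gamma$ is the parameter of the segment containing $\xi(r)$.

The bound $\E'H\le CN$ gives tightness. So, along a subsequence,
\[
\frac1N\sum_{j=1}^{2N}\delta_{j/N}\otimes\mathrm{Law}_{\P'}\big((\omega_{j+i})_{i\in\Z}\big)\longrightarrow dr\,\Q^r,
\]
and $\Q^r$ is shift invariant for almost every $r$. Write $\<\cdot\>^r$ for its expectation.

\begin{lemma}\label{ident}
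For almost every $r$, the law $\Q^r$ is a stationary sequence with $\rho_{\Q^r}=\dot\nu\,dt$ and $\chi_{\Q^r}\le\dot\phi$ almost everywhere, and equality holds in \eqref{ends}.
\end{lemma}

\begin{proof}
Take an interval $[r_1,r_2]$ inside one segment. By Fatou's lemma and Proposition \ref{hydro},
\[
\int_{r_1}^{r_2}\<\eta\>^r\,dr\le H_{\xi(r_2)}-H_{\xi(r_1)}.
\]
Hence $\<\eta\>^r\le\dot H<\infty$ for almost every $r$.

Let $f$ be smooth, and consider the mean of $\frac1N\sum f(t_i)$ over the spectrum of the corresponding part of the path. By Lemma \ref{three}(ii) and Proposition \ref{hydro}, it tends to $\int f(\nu_{\xi(r_2)}-\nu_{\xi(r_1)})\,dt$. Alternatively, cut this part into blocks of $k$ pairs, and average over the $k$ possible offsets. The sum of $f$ over the spectrum of a block is a bounded continuous function of the block. So Lemma \ref{three}(ii) and \eqref{dos} show that the limit is $\int_{r_1}^{r_2}\int f\,d\rho_{\Q^r}\,dr+O(1/k)$. Letting $k\to\infty$ gives $\rho_{\Q^r}=\dot\nu\,dt$. Comparing \eqref{chi} with \eqref{dot} now gives $\chi_{\Q^r}\le\dot\phi$.

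Finally, Fatou's lemma, the conservation of $E_0$ and Proposition \ref{GB} give
\[
\int_0^2\<\eta_0\>^r\,dr\le\int_0^2\<\eta_0\>_s\,ds=-\int_0^1\nu^0_2\log t\,dt=-\int_0^2\!\!\int\log t\,d\rho_{\Q^r}\,dr.
\]
By \eqref{ends}, the integrands on the far left and the far right satisfy the opposite inequality for almost every $r$. So they are equal almost everywhere. The same argument applies to $\eta_1$.
\end{proof}

\begin{lemma}\label{usc}
We have $\mathsf S\le\int_0^2h(\Q^r)\,dr$.
\end{lemma}

\begin{proof}
Let $m$ be the law on pairs which is proportional to $e^{-\delta(|\log x|+|\log x'|)}\,dx\,dx'/(xx')$, with normalizing constant $Z_\delta$. Since $\E'H\le CN$,
\[
\mathsf h_N\le-\Ent\big(\mathrm{Law}(\omega_1,\dots,\omega_{2N})\,|\,m^{2N}\big)+2N\log Z_\delta+C\delta N.
\]
Relative entropy with respect to a product measure is superadditive. Hence the relative entropy above is at least $\frac1k\sum_j\Ent(\mathrm{Law}(\omega_{j+1},\dots,\omega_{j+k})\,|\,m^k)$, where $0\le j\le 2N-k$. By lower semicontinuity,
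\[
\mathsf S\le\int_0^2\Big(\log Z_\delta-\tfrac1k\Ent(\Q^r_k\,|\,m^k)\Big)dr+C\delta\le\int_0^2\frac{h_k(\Q^r)}k\,dr+C\delta.
\]
Let $\delta\to0$. Then let $k\to\infty$ along powers of two and use monotone convergence.
\end{proof}

\subsection{Completion of the proof}\label{sec:end}

By \eqref{L1}, Lemma \ref{ident} and \eqref{dot}, for almost every $r$,
\[
L_{\theta^r}(\Q^r)=\int_0^1\Big(\theta^r\chi_{\Q^r}-\log\big(t(1-t)\theta^r\big)\,\dot\nu\Big)dt\le\int_0^1\Big(1-\log\big(t(1-t)\theta^r\big)\Big)\theta^r\dot\phi\,dt.
\]
Integrate over $r$. For each $t$, substitute $s=s_{\xi(r)}(t)$, so that $\theta^r=\vartheta_s$ and $\dot\phi\,dr=\chi_s\,ds$. By \eqref{hGB}, the integral of the right-hand side is
\[
\int_0^2\!\!\int_0^1\Big(1-\log\big(t(1-t)\vartheta_s\big)\Big)\vartheta_s\chi_s\,dt\,ds=\mathsf S.
\]
Combining this with Lemma \ref{usc} and Theorem \ref{ineq}, we obtain
\[
\mathsf S\le\int_0^2h(\Q^r)\,dr\le\int_0^2L_{\theta^r}(\Q^r)\,dr\le\mathsf S.
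\]
Hence $h(\Q^r)=L_{\theta^r}(\Q^r)$ for almost every $r$. By Theorem \ref{ineq}, for almost every $r$ on the horizontal segment, $\Q^r$ is the law of a row under $\G_{\theta^r}$.

It remains to pass from rows to configurations. By Lemma \ref{row}, the value on an edge at bounded distance from the row is within a bounded factor of a nearby value on the row. So the measures
\[
\frac1N\sum_{j:\,j/N\in I}\mathrm{Law}_{\P'}\big(\omega^N_{(2j,\,2\lfloor N\xi_2\rfloor)}\big)
\]
are tight. Every limit point is a measure on configurations on $\Z^2$ with the same row marginal as $\int_I\G_{\theta_\xi}\,d\xi_1$. By Lemma \ref{row} again, it is equal to this measure. Thus the $\P'$-mean of the average in \eqref{LE} converges to the integral. This contradicts the choice of $\mathcal E_N$ and proves Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{riemann}}

Write $\vartheta'=\vartheta_{\ba'}$ and $\vartheta''=\vartheta_{\ba''}$. The form of $\theta_\xi$ follows because $s_\xi$ is non-increasing. Put $d=\xi-(1,0)$ and $g=\phi_\xi-\phi_{(1,0)}$, so that $s_\xi(t)>1$ exactly when $g(t)>0$. With $g_\pm$ denoting the positive and negative parts of $g$, equation \eqref{GHD} becomes
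\[
g=\K(\vartheta''g_+-\vartheta'g_-)-2d_1\log\ell_\alpha-2d_2\log\ell_\beta+\mathrm{const},\qquad\int_0^1(\vartheta''g_+-\vartheta'g_-)\,dt=d_1+d_2.
\]
This problem is positively homogeneous in $(g,d)$. By uniqueness, $t^*$ depends only on the direction of $d$. If $d_1+d_2=0$ and $d\ne0$, then $g$ is not identically zero, because $\ell_\alpha/\ell_\beta$ is not constant. So $g$ takes both signs, and $0<t^*<1$. By continuity, this persists for nearby directions.

Now let $0<t^*<1$, write $\theta=\theta_\xi$, and suppose that under $\G_\theta$ the edges along every up-right path are independent. By Theorem \ref{known} and translation invariance, a row has law $\mathrm{GB}_\ba$ for some $\ba$. On a single pair, $\mathrm{GB}_\ba$ and $\mathrm{GB}_{\ba_\theta}$ have comparable densities, so $\ba=\ba_\theta$. By Proposition \ref{exist} and Lemma \ref{volume}, the essential oscillation of $\sum_{i\le n}V_\theta(t_i)$ over all spectra is then bounded uniformly in $n$. Hence $V_\theta$ is constant almost everywhere.

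On $(0,t^*)$, Lemma \ref{hyp} gives
\[
V_\theta=\mathrm{const}+\K\mu,\qquad\mu=(\vartheta'-\vartheta'')\mathbf 1_{(t^*,1)}\,dt+(\lambda'-\lambda'')\,\delta_1.
\]
So the Cauchy transform of $\mu$ vanishes on $(0,t^*)$, and therefore $\mu=0$. By analyticity, $\vartheta'=\vartheta''$ on $(0,1)$, which gives $\ba'=\ba''$. This is a contradiction.\qed

\end{document}
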